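# A single-exponential bound on the diameter of finite rational matrix monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diameter of a finite monoid with given generators is the least $\delta$ such that every element is a product of at most $\delta$ generators. We consider finite monoids of rational $n\times n$ matrices. Bumpus, Haase, Kiefer, Stoienescu and Tanner bounded their diameter by $2^{O(n^2\log n)}$, independently of the generators. We prove the bound $2^{O(n)}$, which is optimal up to the constant in the exponent.

## 1 Introduction

Finite monoids of rational matrices arise as the transition monoids of minimal weighted automata that take finitely many values. Mandel and Simon [18] and Jacob [13] showed that their size is effectively bounded in terms of the dimension $n$ and the number of generators. Their diameter is bounded in terms of $n$ alone. This fact underlies the known complexity bounds for deciding finiteness and membership [5, 1]. The question addressed in this paper is how large the diameter can be.

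Several special cases have been studied. For monoids of transformations of $n$ points, the largest diameter is $2^{n+o(n)}$ [20]. For nonnegative integer matrices, Weber and Seidl [22] proved an upper bound of $\lceil e^2n!\rceil-2$ and a lower bound of $2^{n-2}$. For rational matrices, Almeida and Steinberg [3] showed that the zero matrix, if present, is a product of fewer than $(2n-1)^{n^2}$ generators. Kiefer and Ryzhikov [16] improved this to $3^{n^2}$.

For arbitrary elements, Bumpus et al. [5] proved the bound $2^{n(2n+3)}g(n)^{n+1}$, where $g(n)$ is the largest order of a finite subgroup of $\mathrm{GL}_n(\mathbb Q)$. Ait El Manssour et al. [1] recently obtained $2^{2n(n+3)}g(n)^n$. Both bounds are $2^{\Theta(n^2\log n)}$. We show that the largest diameter is $2^{\Theta(n)}$. The proof depends on the classification of finite simple groups, through the results quoted in Appendix A.

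**Technical overview.** Given a long product, we want to replace some factors by shorter ones without changing the result. By linear algebra, a factor of length $2^{O(n)}$ can be shortened while a determinant and a polynomial of degree $O(n/\log n)$ stay nonzero. Each replacement causes an error, and our goal is to make the errors cancel.

Suppose first that the monoid is completely reducible. A volume potential lets us find a factor in which ranks grow slowly under subdivision and all invertible errors are close to orthogonal. There, polynomials of degree $o(n/\log n)$ can force the errors to multiply and to lie in a finite group. A theorem on finite linear groups then gives a nonempty choice of errors whose product is the identity.

In the general case we use a block triangular form. We bound the number of positions at which the product is sensitive to a change outside the diagonal blocks.

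**Organisation.** Section 2 collects definitions and tools. Section 3 treats completely reducible monoids, and Section 4 deduces the general bound. Section 5 recalls the lower bound. The theorem on finite groups is proved in Appendix A.

## 2 Preliminaries

Matrices act on the right on the space $V=\mathbb Q^n$ of rows, and columns are linear forms on $V$. Norms and volumes refer to real spans. Throughout, $S\subseteq\mathbb Q^{n\times n}$ is a finite monoid with a fixed generating set. A word over the generators also denotes its product, and $|w|$ is its length. A word is *reduced* if no shorter word has the same product. Factors of reduced words are reduced.

Logarithms $\log$ are binary, and $\varepsilon=10^{-4}$. By the bound of [5], we may assume that $n$ is large in all asymptotic estimates.

We call $S$ *completely reducible* if $V$ is a direct sum of irreducible invariant subspaces. The following lemma uses the group at an idempotent of least positive rank, as do the size bounds in [16, 21].

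**Lemma 1.** *Let $S$ be completely reducible. There are an invariant lattice $\Lambda\subset V$ of rank $n$, and a set $\mathcal T$ of at most $n$ linear maps from $V$ to Euclidean spaces with trivial common kernel, such that:*

1. *for all $x\in\Lambda$ and $T\in\mathcal T$, either $xT=0$ or $|xT|\ge1$;*
2. *the set $X=\{x\in\Lambda:\|x\|\le1\}$ spans $V$, where $\|x\|=\max_{s\in S,\,T\in\mathcal T}|xsT|$.*

*Proof.* We may assume that $V$ is irreducible. Put $\Lambda=\sum_s\mathbb Z^ns$, and let $e\in S$ be an idempotent of least positive rank. Suppose $g\in eSe$ is not invertible on $Ve$. For every $s\in S$, the idempotent power of $gs$ is then zero, so $\operatorname{tr}(gs)=0$. The algebra spanned by $S$ is semisimple, so its trace form is nondegenerate and $g=0$.

Thus $eSe\setminus\{0\}$ is a finite group acting on $Ve$. Choose an invariant Euclidean norm in which a shortest nonzero vector $z$ of $\Lambda\cap Ve$ has length $1$. The common kernel of the maps $te$, for $t\in S$, is a proper invariant subspace and hence zero. Let $\mathcal T$ consist of at most $n$ of these maps with trivial common kernel.

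Item 1 is clear. Since $zste=z(este)$, we have $z\in X$. The span of $X$ is invariant, which gives item 2. ∎

Note that $\|xs\|\le\|x\|$ and $Xs\subseteq X$ for $s\in S$. Nonzero vectors of $\Lambda$ have norm at least $1$. Hence the elements of $X$ are distinct modulo $3\Lambda$, and $|X|\le3^n$.

The next lemma combines the usual rank argument for weighted automata with minors, which are used similarly in [12, 5].

**Lemma 2.** *Let $\iota\in\mathbb Q^{r\times n}$ and $\pi\in\mathbb Q^{n\times r}$, and let $f$ be a polynomial of degree at most $D$ on $\mathbb Q^{n\times n}$. Put $g(s)=\det(\iota s\pi)f(s)$. If $g(w)\ne0$ and $|w|\ge2^n(n^2+1)^D$, then $g(w')\neq0$ for some shorter word $w'$.*

*Proof.* By the Cauchy–Binet formula, the functions $s\mapsto g(st)$ span a space of dimension at most $2^n(n^2+1)^D$. If $g$ vanishes on all shorter words, then the matrix $(g(w_{\le i}w_{>j}))_{0\le i,j\le|w|}$ is triangular with nonzero diagonal. Its rank is $|w|+1$, a contradiction. ∎

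**Lemma 3.** *Let $\ell$ be a prime. Let $Z$ be a nonempty subset of a lattice of rank $d$ whose elements are distinct modulo $\ell$. Every function on $Z$ agrees with a polynomial of degree at most $\ell\min(d,\lceil2\log|Z|\rceil)$.*

*Proof.* Some $m\le\min(d,\lceil2\log|Z|\rceil)$ integer linear forms $\lambda_i$ separate the points of $Z$ modulo $\ell$: take either the coordinates or random forms. Consider the polynomials $\prod_i(1-\lambda_i(x-z)^{\ell-1})$, for $z\in Z$. Their evaluation matrix on $Z$ is the identity modulo $\ell$, so it is invertible. ∎

We also need a case of the dual Sudakov inequality, with its standard proof [17].

**Lemma 4.** *Let $T_1,\dots,T_m$, with $m\le n$, be linear maps between Euclidean spaces, each of Hilbert–Schmidt norm at most $1$. Let $Z$ be a set of vectors of length at most $\tau$ such that $\max_j|(z-z')T_j|\ge1$ for distinct $z,z'\in Z$. Then $|Z|\le2(4n)^{8\tau^2}$.*

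*Proof.* Let $\gamma$ be a centred Gaussian vector with covariance $\sigma^2I$, where $\sigma^{-2}=16\ln(4n)$. Then $\mathbb E\exp(|\gamma T_j|^2/4\sigma^2)\le\sqrt2$. By Markov's inequality, the symmetric set $K=\{x:\max_j|xT_j|<1/2\}$ has measure at least $1/2$. The translates $z+K$ are disjoint, and each has measure at least $\frac12e^{-\tau^2/2\sigma^2}$. ∎

Let $U$ be a rational vector space. A set $A\subseteq\mathrm{End}(U)$ is *$D$-dense* if every polynomial of degree at most $D$ that vanishes on $A$ also vanishes at the identity $I$. A *subproduct* of sets $A_1,\dots,A_N$ is a product $g_1\cdots g_m$ with $m\ge1$, $g_i\in A_{k_i}$ and $k_1<\dots<k_m$. The following theorem is proved in Appendix A.

**Theorem 5.** *There is a constant $c_0$ such that the following holds for large $n$. Let $G\le\mathrm{GL}(U)$ be finite, where $\dim U\le n$, and let $N=2^{\lceil n^{0.7}\rceil}$. If $A_1,\dots,A_N\subseteq G$ are $(c_0n/\log n)$-dense, then $I$ is one of their subproducts.*

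## 3 Completely reducible monoids

In this section $S$ is completely reducible, and $\Lambda,\mathcal T,X$ are as in Lemma 1.

**Theorem 6.** *A completely reducible finite monoid of rational $n\times n$ matrices has diameter $2^{O(n)}$.*

We start by defining a potential. For $s\in S\cup\{0\}$, let $|\cdot|_s$ be the Euclidean norm on $Vs$ whose unit ball is the ellipsoid of least volume containing $Xs$. By John's theorem [14], there are nonnegative weights $\mu(z)$ on $Xs$, of total $\operatorname{rk}s$, such that $\sum_z\mu(z)\langle z,x\rangle^2=|x|_s^2$ for all $x$. So for every linear map $f$ from $Vs$ to a Euclidean space,

$$|zf|\le1\text{ for all }z\in Xs\quad\Longrightarrow\quad\|f\|_{\mathrm{HS}}^2\le\operatorname{rk}s.\tag{1}$$

In particular, $\|x\|\le\sqrt n\,|x|_s$ on $Vs$. Write $\operatorname{covol}_s$ for covolume in this norm. Minkowski's theorem gives

$$\operatorname{covol}_s(\Lambda')\ge n^{-d}\quad\text{for every sublattice }\Lambda'\subseteq\Lambda s\text{ of rank }d.\tag{2}$$

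Put $\phi(s)=-\ln\operatorname{covol}_s(\Lambda s)$, with $\phi(0)=0$. This number depends only on $\ker s$. For any $t\in S\cup\{0\}$, a basis of $\Lambda ts$ can be completed to a basis of $Vs$ by vectors of $Xs$, which have length at most $1$. Hence

$$\operatorname{covol}_s(\Lambda ts)\ge e^{-\phi(s)}.\tag{3}$$

**Lemma 7.** *Let $\kappa=2\ln n$. For all $s,t\in S\cup\{0\}$,*
$$\phi(ts)\le\phi(s)\le\phi(st)+\kappa(\operatorname{rk}s-\operatorname{rk}st).$$
*In particular, $0\le\phi(s)\le\kappa\operatorname{rk}s$.*

*Proof.* The unit ball of $|\cdot|_s$ contains $Xts$, so $\operatorname{covol}_{ts}(\Lambda ts)\ge\operatorname{covol}_s(\Lambda ts)$. The first inequality now follows from (3).

For the second, let $r=\operatorname{rk}st$ and $r+d=\operatorname{rk}s$. Give $Vst$ the quotient norm of $|\cdot|_s$. By (2), the covolume of $\Lambda st$ in this norm is at most $n^de^{-\phi(s)}$. Let $Q$ be the matrix of $|\cdot|_{st}^2$ in an orthonormal basis. By (1), $\operatorname{tr}Q\le r+d$, so $\det Q\le e^d$. Thus $\phi(st)\ge\phi(s)-d\ln n-d/2$. ∎

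**Lemma 8.** *There is a constant $C$ such that every word $w_0$ of length at least $C^n$ has a factor $pvq$ with $|v|\ge|w_0|/C^n$ and the following properties:*

1. *$p$, $v$, $q$ and $pvq$ have the same rank $r$;*
2. *$\phi(q)-\phi(p)\le\varepsilon\ln n$;*
3. *every nonempty factor $u$ of $v$ has rank at most $r+\log(|v|/|u|)$.*

*Proof.* For a word $w$, let
$$\operatorname{osc}(w)=\max_{u,u'}\bigl(\phi(u)-\phi(u')-\kappa(\operatorname{rk}u-\operatorname{rk}w)\bigr),$$
where $u,u'$ range over its factors. Then $0\le\operatorname{osc}(w)\le\kappa n$. Fix a large constant $k$, and choose a factor $w$ of $w_0$ maximising
$$|w|\,(16k)^{\operatorname{rk}w}/(\operatorname{osc}(w)+\kappa)^2.$$
Then $|w|\ge|w_0|/((16k)^n(n+1)^2)$. Let $r=\operatorname{rk}w$. A factor $u$ of $w$ of rank $r+d$ has $\operatorname{osc}(u)\le\operatorname{osc}(w)+\kappa d$. By maximality,

$$|u|\le|w|(1+d)^2(16k)^{-d}\le|w|(4k)^{-d}.\tag{4}$$

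Write $w=w_1\cdots w_k$ with $|w_i|\ge|w|/2k$. By (4), each $w_i$ has rank $r$ and satisfies item 3.

Let $1<i<k$ and $\delta_i=\phi(w_{i+1})-\phi(w_{i-1})$, and let $u$ be a factor of $w_i$. Extending $u$ to the left up to the start of $w_{i-1}$ gives a word with the same kernel as $w_{i-1}$. So $\phi(u)\ge\phi(w_{i-1})$ by Lemma 7. Extending $u$ to the right up to the end of $w_{i+1}$, and using both inequalities of Lemma 7, gives $\phi(u)-\kappa(\operatorname{rk}u-r)\le\phi(w_{i+1})$. Hence $\operatorname{osc}(w_i)\le\delta_i$.

The sum of the $\delta_i$ telescopes and is at most $2\operatorname{osc}(w)$. Choose $i$ with $\delta_i$ least. Using maximality again,
$$\tfrac{k-2}{2}\,\delta_i\le\operatorname{osc}(w)\le\sqrt{2k}\,(\delta_i+\kappa).$$
For $k$ large this gives $\delta_i\le\varepsilon\ln n$. Take $(p,v,q)=(w_{i-1},w_i,w_{i+1})$. ∎

For the rest of this section, fix such a factor $pvq$ of a reduced word. Assume that $|v|\ge C_1^n$ for a sufficiently large constant $C_1$. As $pvq$ is reduced, $r\ge1$. Put $h=n^\varepsilon$ and $U=Vq$, with the norm $|\cdot|=|\cdot|_q$. Let $\iota:U\to Vp$ be the inverse of $vq:Vp\to U$.

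For an occurrence $v=v_1uv_2$ of a factor $u$, put $\iota_u=\iota v_1$ and $\pi_u=v_2q$. The *value* of a word $u'$, as a replacement of this occurrence, is
$$F(u')=\iota_uu'\pi_u\in\mathrm{End}(U).$$
The replacement preserves the product $pvq$ exactly when its value is $I$. Every value maps $Xpvq$ into $Xq$ and $\Lambda pvq$ into $\Lambda q$.

Let $Z_u=u-(u\pi_u)(\iota_uu)$, so that $\iota_uZ_u=0$ and $Z_u\pi_u=0$. In the decomposition $V=U\iota_u\oplus\ker(u\pi_u)$, the map $Z_u$ vanishes on the first summand and agrees with $u$ on the second. Hence $\operatorname{rk}Z_u=\operatorname{rk}u-r$. If $a$ replaces $v_1$ and $b$ replaces $v_2$, then

$$F(aub)=F(a)F(b)+\iota aZ_ubq.\tag{5}$$

Our aim is to make the last term vanish.

**Lemma 9.** *We have $|z\iota|_p\le2h|z|$ for all $z\in U$, and the index $\nu=[\Lambda q:\Lambda pvq]$ is at most $h$. Every value of corank at most $\log^2n$ has operator norm at most $h^2$.*

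*Proof.* Let $v'$ be a replacement of $v$ whose value has corank $d$. Let $\sigma_i$ be the nonzero singular values of $f=v'q:(Vp,|\cdot|_p)\to U$. By (1), $\sum\sigma_i^2\le r$. By (2) and (3),
$$\prod\sigma_i=\frac{\operatorname{covol}_q(\Lambda pf)\,\operatorname{covol}_p(\Lambda p\cap\ker f)}{\operatorname{covol}_p(\Lambda p)}\ge\frac{n^{-d}}h.$$
Therefore
$$\sum(\sigma_i^2-1-\ln\sigma_i^2)\le d+2d\ln n+2\ln h.$$
All summands are nonnegative. So $\sigma_i^2=O((d+1)\log n)$, and $\sigma_i\ge1/2h$ when $d=0$. This proves both norm bounds. For $v'=v$ the formula for the product gives $1\ge\prod\sigma_i=\nu e^{\phi(p)-\phi(q)}$, so $\nu\le h$. ∎

Put $\tau=n^{0.26}$. The next lemma controls the last term of (5) by a few rows and columns whose images are short.

**Lemma 10.** *Let $v=v_1uv_2$ with $c=\operatorname{rk}Z_u\le\log^2n$. There are a set $\mathcal X_u\subseteq\Lambda$ of rows and a set $\mathcal Y_u$ of columns integral on $\Lambda$, with $c$ elements in total, as follows. Here $x\in\mathcal X_u$ and $y\in\mathcal Y_u$, and $a,b$ are replacements of $v_1,v_2$.*

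1. *$x\pi_u=0$, $\iota_uy=0$, $\|x\|\le\tau$, and $|zy|\le\tau$ for all $z\in X$.*
2. *If $F(b)$ is invertible, then $|xbq|\le\tau/\sqrt n$. If $F(a)$ is invertible, then the form $\iota ay$ on $U$ has norm at most $\tau$.*
3. *If $xbq=0$ for all $x$ and $\iota ay=0$ for all $y$, then $F(aub)=F(a)F(b)$.*

*Proof.* The lattice $\Xi=\Lambda Z_u$ has rank $c$, and $\nu\Xi\subseteq\Lambda$. On its span, define the norm
$$\rho(\xi)=\max\Bigl(\|\xi\|/\sqrt n,\ \max_b|\xi bq|\Bigr),$$
where $b$ ranges over replacements with invertible value. We claim that

$$\rho(xZ_u)\le h^5\ \text{ for }x\in X,\qquad\rho(z\iota aZ_u)\le h^5\ \text{ for }|z|\le1\text{ and }F(a)\text{ invertible}.\tag{6}$$

Lemma 9 gives $\|z\iota s\|\le2h\sqrt n\,|z|$ for $s\in S$. For $x\in X$ we have $|xu\pi_u|\le1$, so $\|xZ_u\|\le1+2h\sqrt n$ and $|xZ_ubq|\le1+h^2$. Likewise $\|z\iota aZ_u\|\le2h\sqrt n(1+h^2)$. Finally, $F(aub)$ has corank at most $c$ by (5), so (5) and Lemma 9 give $|z\iota aZ_ubq|\le h^2+h^4$. This proves (6).

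Choose a Euclidean norm between $\rho$ and $\sqrt c\,\rho$, and let $\theta=n^{-1/4}$. As in the canonical filtration of a lattice [9], choose a primitive sublattice $\Xi_0$ minimising $\operatorname{covol}(\Xi_0)\theta^{-\operatorname{rk}\Xi_0}$. Compare it with sublattices of rank larger or smaller by one. This shows that nonzero vectors of $\Xi/\Xi_0$ have length at least $\theta$, and nonzero vectors of the dual of $\Xi_0$ have length at least $1/\theta$.

In rank at most $c$, the first minimum of a lattice times the last minimum of its dual is at most $c$ [4]. So the span of $\Xi_0$ has a basis of vectors $\xi\in\Xi_0$ of length at most $c\theta$. Its annihilator has a basis of forms $\eta$ that are integral on $\Xi$ and have norm at most $c/\theta$.

Take the rows $\nu\xi$ and the columns $Z_u\eta$. Since $hc\theta\le\tau/\sqrt n$ and $c^{3/2}h^5/\theta\le\tau$, items 1 and 2 follow from (6) and the definition of $\rho$. Under the hypotheses of item 3, $U\iota aZ_u$ lies in the span of $\Xi_0$, and $bq$ vanishes there. Now apply (5). ∎

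Let $M$ be the power of two with $n^7\le M<2n^7$. Write
$$v=P_1u_1P_2\cdots u_{M-1}P_M,$$
with all these factors of length at least $|v|/4M$. We call the $P_l$ *pieces* and the $u_l$ *gaps*. By Lemma 8, $\operatorname{rk}Z_{u_l}=O(\log n)$. Arrange the pieces as the leaves of a complete binary tree, and identify each internal node with the gap between its two subtrees.

For a piece $P$ and an ancestor $u$, let $t$ be the factor between them. If $u$ precedes $P$, put the rows $xt$, for $x\in\mathcal X_u$, into a set $\mathcal X_P$. Otherwise put the columns $ty$, for $y\in\mathcal Y_u$, into a set $\mathcal Y_P$. These sets have size $O(\log^2n)$. A replacement $P'$ of $P$ is *clean* if its value is invertible and
$$xP'=xP\quad(x\in\mathcal X_P),\qquad P'y=Py\quad(y\in\mathcal Y_P).$$

**Lemma 11.** *For some piece $P$, the values of its clean replacements generate a finite group $G$.*

*Proof.* If all pieces in a subtree are replaced cleanly, the resulting value is the product of their values. This follows by induction on the subtree, since cleanness and item 1 of Lemma 10 give the hypotheses of item 3 at its root.

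Let $\mathcal G_l$ be the set of values of clean replacements of $P_l$. It contains $I$. Thus the sets $\mathcal M_l=\mathcal G_1\cdots\mathcal G_l$ form an increasing chain of sets of values. Let $\mathcal J_l$ be the space of polynomials of degree at most $3$ that vanish on $\mathcal M_l$. Let $\Lambda_l$ be the lattice generated by $\Lambda pvq\,\mathcal M_l$.

The spaces $\mathcal J_l$ change at most $(n^2+1)^3$ times, and the lattices at most $\log\nu$ times. Choose $l\ge2$ such that neither changes from $l-1$ to $l$. Then $\mathcal G_l$ preserves $\Lambda_l$. Also, $\mathcal J_l$ is closed under the substitutions $f(\cdot)\mapsto f(\cdot\,g)$ for $g\in\mathcal G_l$. So $\mathcal J_l$ vanishes on the whole monoid $G$ generated by $\mathcal G_l$.

By Lemma 1, every value $g$ satisfies the cubic equations
$$(|zgT|^2-1)\,zgT=0\qquad(z\in Xpvq,\ T\in\mathcal T).$$
They therefore hold on $G$, so $G$ is bounded. A bounded monoid of invertible maps that preserves a full lattice is a finite group. ∎

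Fix this piece $P$. With $N$ as in Theorem 5, write
$$P=m_0w_1m_1\cdots w_Nm_N,$$
with all these factors of length at least $|P|/4N$. By Lemma 8, $\operatorname{rk}Z_{m_k}\le2n^{0.7}$.

**Lemma 12.** *There are polynomials $f_k$ of degree at most $n/\log n$, with $f_k(w_k)\ne0$, that have the following property. If replacements $w_k'$ satisfy $f_k(w_k')\det F(w_k')\ne0$ for all $k$, then all $F(w_k')$ lie in $G$ and*
$$F(m_0w_1'm_1\cdots w_N'm_N)=F(w_1')\cdots F(w_N').$$

*Proof.* Fix $k$ and write $w=w_k$. Obtain $\mathcal X_w$ and $\mathcal Y_w$ from $\mathcal X_P$ and $\mathcal Y_P$ by multiplying with the parts of $P$ before and after $w$, respectively. We consider only replacements $w'$ with invertible value.

Say that a polynomial *enforces* a condition if it is nonzero at $w$ and vanishes at every $w'$ that meets all earlier conditions but violates this one. We let $f_k$ be the product of the polynomials from the following three steps. Fix a prime $\ell$ with $4\tau<\ell\le8\tau$.

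*Step 1.* For each $x\in\mathcal X_w$ and $y\in\mathcal Y_w$, we enforce $xw'\pi_w=0$ and $\iota_ww'y=0$. Both equations hold for $w$.

By Lemma 10, $xw'\pi_w$ is a vector of $\Lambda\cap U$ of length at most $\tau/\sqrt n$. Scale these vectors by $\sqrt n$ and apply Lemma 4 to the maps $T/\sqrt n$ on $U$, using (1). It shows that there are $2^{O(\tau^2\log n)}$ of them. They satisfy $\|z\|\le\tau$, so they are distinct modulo $\ell$.

Similarly, $\iota_ww'y$ has norm at most $\tau$ and is integral on a fixed basis of $U$ chosen from $Xpvq$. These basis vectors have length at most $1$. By Lemma 4 there are $2^{O(\tau^2\log n)}$ such forms, and they too are distinct modulo $\ell$. By Lemma 3, degree $O(\tau^3\log n)$ suffices for each equation.

*Step 2.* For the same $x$ and $y$, we enforce

$$xw'm_k=xwm_k,\qquad m_{k-1}w'y=m_{k-1}wy.\tag{7}$$

By Step 1, $x(w'-w)m_k=x(w'-w)Z_{m_k}$. This vector has norm at most $2\tau$ and lies in the lattice $\Lambda\cap VZ_{m_k}$, whose rank is at most $2n^{0.7}$. Likewise, $m_{k-1}(w'-w)y$ lies in the column space of $Z_{m_{k-1}}$. It is integral on $\Lambda$ and bounded by $2\tau$ on $X$.

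In both cases the possible vectors are distinct modulo $\ell$. By Lemma 3, degree $O(\tau n^{0.7})$ suffices for each equation. Under (7), substituting $w'$ for $w$ is a clean replacement of $P$. So $F(w')\in G$.

*Step 3.* Let $R$ be the part of $P$ after $m_k$. Let $\mathcal R_k$ be the set of replacements $R'$ of $R$ with invertible value such that
$$xwm_kR'=xwm_kR\quad(x\in\mathcal X_w),\qquad m_kR'y=m_kRy\quad(y\in\mathcal Y_P).$$
For such $R'$, cleanness gives $F(R')\in G$. Together with (7), it also shows that $F(w'm_kR')$ is singular or belongs to $G$. Put $K_0=VZ_{m_k}$ and $E=\iota_ww'Z_{m_k}:U\to K_0$. By (5),
$$F(w'm_kR')=F(w')F(R')+ER'\pi_P.$$
We enforce $ER'\pi_P=0$ for all $R'\in\mathcal R_k$.

Choose $R_1,R_2,\ldots\in\mathcal R_k$ so that the spaces $K_j=K_{j-1}\cap\ker(R_j\pi_P)$ decrease strictly to the common kernel of all $R'\pi_P$ on $K_0$. Let $d_j=\dim K_{j-1}/K_j$, and let $\Pi_j$ be a projection of $K_0$ onto $K_{j-1}$. Write $*$ for the adjoint with respect to a $G$-invariant rational inner product. Put
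$$\sigma_j=I+F(w')^*\,E\,\Pi_jR_j\pi_P\,F(R_j)^{-1}.$$
The entries of $\sigma_j$ are quadratic in $w'$, and $\sigma_j-I$ has rank at most $d_j$ identically. So
$$\det\sigma_j\cdot\prod_{i=1}^{2d_j}(r-i-\operatorname{tr}\sigma_j)$$
has degree at most $6d_j$. It is nonzero at $w$, where $E=0$.

Suppose it is nonzero at $w'$, and inductively $UE\subseteq K_{j-1}$. Then
$$\sigma_j=F(w')^{-1}F(w'm_kR_j)F(R_j)^{-1}.$$
This matrix is invertible, so it lies in $G$. Its trace is an integer in $[r-2d_j,r]$ and must therefore be $r$. Thus $\sigma_j=I$ and $UE\subseteq K_j$. This completes Step 3.

The total degree is $O((\tau^3\log n+\tau n^{0.7})\log^2n)\le n/\log n$. The product formula follows by downward induction on $k$. Indeed, the induction hypothesis and (7) put $w_{k+1}'m_{k+1}\cdots w_N'm_N$ in $\mathcal R_k$, so Step 3 applies. ∎

*Proof of Theorem 6.* Suppose there is a reduced word of length at least $(CC_1)^n$, and carry out the construction above. If $C_1$ is large enough, then
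$$|w_k|\ge2^n(n^2+1)^{(c_0+1)n/\log n}\quad\text{for every }k.$$
Let $A_k\subseteq G$ be the set of values of words $w'$ that are shorter than $w_k$ and satisfy $f_k(w')\det F(w')\ne0$.

Let $f$ be a polynomial of degree at most $c_0n/\log n$ with $f(I)\neq0$. Lemma 2, applied to $f_k\cdot(f\circ F)$, shows that $f$ does not vanish on $A_k$. So the sets $A_k$ are dense enough for Theorem 5, and $I$ is one of their subproducts.

Make the corresponding replacements and keep the other $w_k$. By Lemma 12, the resulting value is $I$. This shortens $pvq$ without changing its product, a contradiction. ∎

## 4 General case

We now let $S$ be arbitrary and prove the main result.

**Theorem 13.** *Every finite monoid of rational $n\times n$ matrices has diameter $2^{O(n)}$, with an absolute implied constant.*

Choose a basis in which $S$ is block triangular with irreducible diagonal blocks. Let $\bar s$ be the block diagonal part of $s$. The map $s\mapsto\bar s$ is a homomorphism onto a completely reducible monoid $\bar S$.

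Let $A$ be a space of rows and $B$ a space of columns. For a sequence of pairs $(s_1,s_1'),\dots,(s_m,s_m')$ in $S$, put
$$E_i=s_1\cdots s_{i-1}(s_i'-s_i)s_{i+1}\cdots s_m.$$
The sequence is *$(A,B)$-sensitive* if, for every $i$,
$$\bar s_i=\bar s_i',\qquad As_i\subseteq A,\qquad s_iB\subseteq B,\qquad AE_iB\ne0.$$

We classify positions by their state in the outermost components and recurse into the inner ones. Kiefer, Mazowiecki, Ryzhikov and Wiśniewski [15] use this technique to bound the ambiguity of finite automata.

**Lemma 14.** *An $(A,B)$-sensitive sequence has length less than $20^k$, where $k=\dim A+\dim B$.*

*Proof.* We use induction on $k$. If $A$ or $B$ is zero, the sequence is empty. Otherwise choose maximal proper subspaces $A'\subset A$ and $B'\subset B$ that are invariant under all $s_i$. The indices with $A'E_iB\ne0$ give an $(A',B)$-sensitive sequence, after the other $s_j$ are absorbed into neighbouring pairs. The same holds for $B'$.

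Suppose first that $\alpha=\dim A/A'\ge2$. By Lemma 1, there are $x_1,\dots,x_\alpha\in A$ whose classes form a basis of $A/A'$ and have orbits of size at most $3^\alpha$. Fewer than $20^{k-\alpha}$ indices have $A'E_iB\neq0$. Every other index has $x_jE_iB\ne0$ for some $j$. Classify these indices by such a $j$ and by the class of $x_js_1\cdots s_{i-1}$ modulo $A'$.

Let $i_1<\dots<i_t$ form one class, and put $z=x_js_1\cdots s_{i_1-1}$. For $l<t$, the products $s_{i_l}\cdots s_{i_{l+1}-1}$ fix $z$ modulo $A'$. Pair each with the product whose first factor is primed. This gives an $(A'+\mathbb Qz,B)$-sensitive sequence, so $t\le20^{k-\alpha+1}$. Therefore
$$m<(1+\alpha3^\alpha)\,20^{k-\alpha+1}\le20^k.$$
The case $\dim B/B'\ge2$ is symmetric.

Now suppose both quotients have dimension $1$. Assume for the moment that $u=s_1\cdots s_m$ is nonzero on both. Its idempotent power $e$ then satisfies $A=Ae+A'$ and $B=eB+B'$. Let $u^-$ be the inverse of $eue$ in the group at $e$, and put $g=e(u+E_i)eu^-\in eSe$.

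The matrix $g-e$ has zero diagonal blocks, so it is nilpotent. As $g$ has finitely many powers, $g=e$, and hence $eE_ie=0$. So every index satisfies $A'E_iB\ne0$ or $AE_iB'\ne0$. This gives $m\le2(20^{k-1}-1)$.

In general, let $i_0$ be the first index with $As_{i_0}\subseteq A'$, or $m+1$ if there is none. Let $j_0$ be the last index with $s_{j_0}B\subseteq B'$, or $0$ if there is none. The pairs after $i_0$ form an $(A',B)$-sensitive sequence, and those before $j_0$ form an $(A,B')$-sensitive sequence. The preceding argument applies to the pairs with $j_0<i<i_0$. Thus $m\le4(20^{k-1}-1)+2<20^k$. ∎

*Proof of Theorem 13.* Let $\delta$ be the diameter of $\bar S$. By Theorem 6, $\delta=2^{O(n)}$. Suppose a reduced word has length at least $400^n(\delta+1)$, and cut it into $400^n$ factors $s_i$ longer than $\delta$. Each has a shorter replacement $s_i'$ with $\bar s_i'=\bar s_i$. Since the word is reduced, every $E_i$ is nonzero. This contradicts Lemma 14 for the full spaces of rows and columns. ∎

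Restriction of scalars extends the bound to number fields.

**Corollary 15.** *A finite monoid of $n\times n$ matrices over a number field of degree $d$ has diameter $2^{O(dn)}$.*

## 5 Lower bounds

Exponential lower bounds are known [22, 20]. For completeness we recall a standard example, which shows that Theorem 13 is tight.

**Proposition 16.** *For $n\ge2$, some finite monoid of $n\times n$ zero-one matrices has diameter at least $\binom n{\lfloor n/2\rfloor}-1$.*

*Proof.* List the $\lfloor n/2\rfloor$-element subsets of $\{1,\dots,n\}$ as $Q_0,\dots,Q_m$. Let $a_i$ be the matrix of a partial bijection with domain $Q_{i-1}$ and image $Q_i$. A nonempty product has rank $\lfloor n/2\rfloor$ only if its indices increase by one at every step. So $a_1\cdots a_m$ is the only word with domain $Q_0$ and image $Q_m$. ∎

## A Proof of the subproduct theorem

We prove Theorem 5. The plan is to represent a subgroup of $G$ on small blocks, and to find many subproducts that act trivially on almost all blocks. One of them then occurs at least as often as its order. We use the following results.

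- **(G1)** (Minkowski.) A finite subgroup of $\mathrm{GL}_d(\mathbb Q)$ has order dividing $(2d)!$. It acts faithfully modulo $3$ on any invariant full lattice.
- **(G2)** If $P\le\mathrm{GL}_d(\mathbb C)$ is finite and primitive, then $[P:Z(P)]=O((d+1)!)$ [6]. If moreover $d$ is large and $[P:Z(P)]\ge e^{d/\ln d}$, then $P$ has a normal subgroup $\mathrm{Alt}(k)$ with $k=\Omega(d/\log^4d)$ [10, Proposition 4.2].
- **(G3)** A primitive permutation group of degree $k$ that does not contain $\mathrm{Alt}(k)$ has order less than $50k^{\sqrt k}$ [19].
- **(G4)** Let $\operatorname{diam}H$ be the largest diameter of a connected undirected Cayley graph of a finite group $H$. Suppose that abelianisations of normal subgroups of $H$ have exponent at most $e$, and nonabelian composition factors have diameter at most $\delta\ge2$. Then $\log\operatorname{diam}H\le\log e+O(\log\delta\cdot\log\log(4|H|))$ [7, Theorem 1.1]. Also, $\operatorname{diam}\mathrm{Alt}(k)\le2^{(\log k)^{O(1)}}$ [11].
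- **(G5)** In a finite abelian group $P$ of exponent $e$, every sequence of at least $e(1+\ln|P|)$ elements has a nonempty subsequence with product $1$. This is due to van Emde Boas and Kruyswijk; see [2, Theorem 1.1]. A finite soluble group $P$ has derived length $O(\log\log(4|P|))$ [8].

If a group $\Gamma$ acts linearly and $Y$ is a subspace, we write $\Gamma[Y]$ for the group induced on $Y$ by its stabiliser. We write $\Gamma_{(Y)}$ for its pointwise stabiliser.

**The cost of a subgroup.** Let $\Gamma'\le\Gamma\le G$. Passing from $\Gamma$ to $\Gamma'$ *costs* $d$ if some polynomial of degree at most $d$ vanishes on $\Gamma\setminus\Gamma'$ but not at $I$. In that case, if $A\subseteq\Gamma$ is $D$-dense, then $A\cap\Gamma'$ is $(D-d)$-dense. We allow complex coefficients, which does not affect density. Costs add over successive steps.

A representation of $\Gamma$ has *level* at most $j$ if its matrix entries are polynomials of degree at most $j$ on $\mathrm{End}(U)$. This property depends only on the irreducible constituents. It is preserved by Galois conjugation, and hence by duality. Levels add under tensor products.

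**Lemma 17.** *Passing to the kernel of a representation $\rho$ of level at most $6$ costs $O(\log|\rho(\Gamma)|)$. Suppose a representation of level at most $3$ permutes the summands of a direct decomposition. Then the permutation representation on the summands has level at most $6$, and passing to the stabiliser of a summand costs $6$.*

*Proof.* Replace $\rho$ by a rational representation whose constituents are the Galois conjugates of those of $\rho$. It has the same kernel and level. Now apply (G1) and Lemma 3 with $\ell=3$.

For the second statement, let $\Pi_Y$ be the projection onto the summand $Y$. The entries of the permutation representation are $\operatorname{tr}(\rho(g)^{-1}\Pi_Y\rho(g)\Pi_{Y'})/\dim Y$. ∎

Put $t=\lceil n^\varepsilon\rceil$ and $b=t^3$.

**Lemma 18.** *At cost $O(n/\log n)$ we can pass from $G$ to a subgroup $G_1$ with a faithful rational representation of level at most $3$. This representation is a direct sum of at most $2n$ subspaces, each of dimension at most $b$, which $G_1$ permutes.*

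*Proof.* Start with $\Gamma=G$. Decompose $U\otimes\mathbb C$ into summands $Y$, permuted by $\Gamma$, such that each $\Gamma[Y]$ is primitive. The centre of $\Gamma[Y]$ is generated by a root of unity of degree at most $n$, so it has order at most $2n^2$. By (G2), $\log|\Gamma[Y]|=O(\dim Y\cdot\log n)$.

Suppose the character of some $Y$ has more than $t$ Galois conjugates. They are nontrivial, and all occur in the restriction of $U\otimes\mathbb C$ to the stabiliser of $Y$. Passing to $\Gamma_{(Y)}$ costs $O(\dim Y\cdot\log n)$ and increases the dimension of the fixed space by more than $t\dim Y$. Do so and start again. The process stops after a total cost of $O(n\log n/t)$.

An irreducible character of degree at most $t$ with at most $t$ conjugates occurs in an irreducible rational representation of dimension at most $t^3=b$. This holds because the Schur index divides the degree. We call that representation its *rational hull*. Now treat the summands according to $d=\dim Y$.

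- Suppose $d\le t$. For one $Y$ in each orbit, induce its rational hull to $\Gamma$. This gives a representation of level at most $1$, with one subspace for each summand in the orbit.
- Suppose $d>t$ and the centre of $\Gamma[Y]$ has index less than $e^{d/\ln d}$. Pass to $\Gamma_{(Y)}$, at cost $O(d/\log n)$.
- Otherwise pass to the stabiliser of $Y$, at cost $6$. By (G2), $\Gamma[Y]$ has a normal subgroup $\mathrm{Alt}(k)$ with $d=O(k\log^4k)$. By primitivity, $Y$ is isotypic for it. The standard representation $\mathrm{St}$ is its only nontrivial irreducible representation of dimension $o(k^2)$. Let $\Gamma[Y]$ act on $\mathrm{St}$ through $\mathrm{Aut}(\mathrm{Alt}(k))=\mathrm{Sym}(k)$. Then $Y=\mathrm{St}\otimes Y_0$, where $Y_0=\mathrm{Hom}_{\mathrm{Alt}(k)}(\mathrm{St},Y)$ has dimension at most $t$ and at most $t$ conjugates. Take the tensor product of $\mathbb Q^k$ with the rational hull of $Y_0$, which has $k\le2d$ subspaces. Its level is at most $3$, since $\mathrm{St}$ occurs in $Y\otimes Y^*$, $Y_0$ occurs in $\mathrm{St}\otimes Y$, and $\mathbb C^k\otimes Y_0=Y_0\oplus Y$.

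Let $G_1$ be the resulting subgroup. The direct sum of the chosen representations is faithful on it. ∎

We call the subspaces from Lemma 18 *blocks*. Choose $c_0$ large enough and replace $A_k$ by $A_k\cap G_1$. Each $A_k$ is then $D_1$-dense, where $D_1=\lfloor n/\log n\rfloor$.

**An extremal configuration.** Fix an interval $W_0$ of $\lfloor\sqrt N\rfloor$ indices. A *configuration* consists of:

- a nonempty interval $W\subseteq W_0$;
- an integer $0\le D\le D_1$, and $D$-dense sets $A_k'\subseteq A_k$ for $k\in W$;
- a partition of the blocks into *cells*, invariant under the group $\Gamma$ generated by these sets.

We identify a cell $B$ with the sum of its blocks, and write $|B|$ for their number. We require that $|B|\le b^9$, that $|B|\le b^3$ unless $\Gamma$ stabilises $B$, and that $\mathrm{Alt}(b^6)$ is not a section of $\Gamma[B]$. By (G1), the last requirement is automatic when $|B|\le b^3$.

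Let $o_\Gamma(B)$ be the number of cells in the orbit of $B$, and put
$$\Phi=\log|\Gamma|+\sum_B\bigl(2|B|\log o_\Gamma(B)+\log|\Gamma[B]|\bigr).$$
By (G1), $0\le\Phi=O(nb\log n)$. No term increases on passing to a subgroup. Fix a configuration minimising

$$\Phi-b^2D-n^{0.31}\log|W|.\tag{8}$$

Compare it with the configuration given by $W_0$, $D_1$, the sets $A_k$ and singleton cells. This shows that $D\ge D_1/2$ and $\log|W|\ge n^{0.69}$.

Call an orbit of $k$ cells *good* if $k=1$, or if $k\ge b^6$ and the induced group contains $\mathrm{Alt}(k)$. Otherwise call it *bad*.

**Lemma 19.** *Let $W'\subseteq W$ be a nonempty interval, and let $H$ be generated by the $A_k'$ with $k\in W'$. Let $m(H)$ be the number of blocks in bad orbits of $H$. Then*
$$\log[\Gamma:H]+m(H)\le n^{0.31}\log(|W|/|W'|).$$
*In particular, all orbits of $\Gamma$ are good.*

*Proof.* Restrict the configuration to $W'$. This lowers $\Phi$ by at least $\log[\Gamma:H]$. For each bad orbit, with $k$ cells and $m$ blocks, we lower $\Phi-b^2D$ by at least $m$ more, as follows.

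- If $k<b^6$, merge the orbit into one cell. The orbit terms lose $2m\log k$, and the terms $\log|H[B]|$ gain at most $\log k!$. Every simple section of the new cell group is a section of $\mathrm{Sym}(k)$ or of an old cell group. So the requirements on cells still hold.
- If $k\ge b^6$ and the action is primitive, pass to its kernel. The orbit terms lose $2m\log k$. By (G3) and Lemma 17, $b^2$ times the cost is $O(b^2\sqrt k\log k)=O(m\log k/b)$.
- Otherwise the orbit has an invariant partition into $k'\ge2$ classes of $j\ge2$ cells. If $m/k'\le b^3$, merge each class. This lowers $\Phi$ by at least $2m\log j-k'\log j!$. If $m/k'>b^3$, pass to the kernel of the action on the classes. The orbit terms lose at least $2m\log k'$, while $b^2$ times the cost is $O(b^2k'\log k')=O(m\log k'/b)$.

Perform all the mergers, and then intersect the sets $A_k'$ with all the kernels. The total cost is at most $\Phi/b^2\le D$, so the result is a configuration. The claim follows from the minimality of (8). ∎

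Suppose a permutation group has only good orbits. By Scott's lemma on subdirect products of simple groups, its elements that are even on every orbit form a direct product of alternating groups. Each factor is normal, acts naturally on some orbits, and is trivial on the others. The quotient by this product has exponent at most $2$.

Call an element of $\Gamma$ *local* if it acts trivially on all but at most $b^{22}$ blocks. Local elements are closed under powers and conjugation. Let $\Gamma^\circ$ be the normal subgroup that they generate.

**Lemma 20.** *The group $\Gamma/\Gamma^\circ$ is soluble, and its exponent divides $2(2b^{10})!$.*

*Proof.* For a cell $B$, passing to $\Gamma_{(B)}$ costs at most $b^{11}$. By the minimality of (8), it lowers $\Phi$ by at most $b^{13}$. Hence:

(∗) There are at most $b^{13}$ cells $B'$ such that $\Gamma_{(B)}[B']\ne\Gamma[B']$, or such that $\Gamma_{(B)}$ stabilises $B'$ but $\Gamma$ does not.

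We use two standard facts. A normal subgroup either covers or centralises a nonabelian chief factor. If two normal subgroups cover it, then so does their commutator, and hence so does their intersection.

Let $L$ be the subgroup of $\Gamma$ that stabilises all cells. By (G1), its exponent divides $(2b^{10})!$. Fix a nonabelian chief factor of $L$, and let $J$ be the set of cells $B$ for which $L_{(B)}$ centralises it. Then $\bigcap_{B\notin J}L_{(B)}$ covers the factor. In particular, $J$ is nonempty.

Take $B,B'\in J$, and suppose $\Gamma_{(B)}[B']=\Gamma[B']$. For $x,y\in L$, choose $\gamma\in\Gamma_{(B)}$ that agrees with $x$ on $B'$. Then $[x,y]$ agrees on $B'$ with $[\gamma,y]\in L_{(B)}$. So $[L,L]\le L_{(B)}L_{(B')}$ centralises the factor, which is impossible. By (∗), $|J|\le b^{13}$. Thus the factor is covered by local elements. It follows that $L/(L\cap\Gamma^\circ)$ is soluble.

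Now let $T$ be an alternating factor of $\Gamma/L$, and let $B$ be a cell that it moves. The stabiliser of $B$ in $T$ fixes exactly one cell in each orbit moved by $T$. As $\Gamma_{(B)}$ normalises this stabiliser, it fixes these cells too. By (∗), $T$ moves at most $b^{13}$ orbits.

Take a subgroup $\mathrm{Alt}(b^6)$ of $T$ supported on $b^6$ points, and let $R$ be its preimage in $\Gamma$. It stabilises all but at most $b^{19}$ cells, which contain at most $b^{22}$ blocks. For each stabilised cell $B'$, the subgroup $R_{(B')}$ covers $R/L$, because $\mathrm{Alt}(b^6)$ is not a section of $\Gamma[B']$. The intersection of these subgroups therefore covers $R/L$, and it consists of local elements. Such subgroups $\mathrm{Alt}(b^6)$ generate $T$. Hence $\Gamma/\Gamma^\circ L$ has exponent at most $2$. ∎

**Cosets of subproducts.** Let $K=2^{\lceil n^{0.33}\rceil}$. Split $W$ into $K^2$ consecutive *windows*, each of size at least $|W|/2K^2$. By Lemma 19, the group $H$ of any window satisfies
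$$\log[\Gamma:H]+m(H)\le\Delta,\qquad\text{where }\Delta=3n^{0.64}.$$

**Lemma 21.** *The subproducts of the sets $A_k'$ in any $K$ consecutive windows include a coset of a subgroup of index at most $2^\Delta$ in $\Gamma$.*

*Proof.* We first bound $\operatorname{diam}H$ for the group $H$ of a window. Let $H_1$ be the kernel of its action on all cells, and let $H_2$ be the kernel of its action on the cells in good orbits.

The exponent of $H_1$ and the orders of its composition factors are at most $(2b^{10})!$. The group $H_2/H_1$ acts faithfully on at most $\Delta$ cells. So its element orders, and the orders of its nonalternating composition factors, are at most $2^{O(\sqrt\Delta\log\Delta)}$. The former holds by Landau's bound, and the latter by (G3) and induction on the degree.

The group $H/H_2$ is described by Scott's lemma as above. In particular, the abelianisations of its normal subgroups have exponent at most $2$. Now (G4) gives $\operatorname{diam}H\le\delta$, where $\delta=2^{n^{0.325}}$.

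Let $Q_j$ be the set of subproducts from windows $1,\dots,j$, and let $Q_j'$ be the set from windows $j,\dots,K$. Both chains are monotone. In each, the size changes by a factor greater than $1+1/(3\delta)$ only $O(\delta\log|\Gamma|)=o(K)$ times. Choose $1<j<K$ with
$$|Q_j|\le\bigl(1+\tfrac1{3\delta}\bigr)|Q_{j-1}|,\qquad|Q_j'|\le\bigl(1+\tfrac1{3\delta}\bigr)|Q_{j+1}'|.$$
Let $H$ be the group of window $j$, and put $Q=Q_{j-1}$. Every generator $g$ from this window has $Q\cup Qg\subseteq Q_j$. So $|Qg^{\pm1}\setminus Q|\le|Q|/(3\delta)$. Hence $|Qg\setminus Q|\le|Q|/3$ for all $g\in H$.

By averaging, some coset $xH$ has at least two thirds of its elements in $Q$. Symmetrically, some coset $Hx'$ has at least two thirds of its elements in $Q'_{j+1}$. Two subsets of $H$ of density $2/3$ have product $H$. So all elements of $xHx'$ are subproducts, and this set is a coset of a conjugate of $H$. ∎

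**Lemma 22.** *Every coset of a subgroup $H\le\Gamma^\circ$ contains a product of at most $\log[\Gamma^\circ:H]$ local elements.*

*Proof.* A left coset is a right coset of a conjugate, so consider $Hg$. Let $g_1\cdots g_k\in Hg$ be a shortest product of local elements. For $J\subseteq\{1,\dots,k\}$, let $g_J$ be the ordered product over $J$. Moving the other factors to the right expresses $g_1\cdots g_k$ as $g_J$ followed by $k-|J|$ local elements.

Suppose $Hg_J=Hg_{J'}$ with $J\ne J'$. After cancelling common final factors, we may assume that $i=\max(J\cup J')$ lies only in $J'$. Minimality of $k$ forces $|J|=|J'|$. But $Hg_Jg_i=Hg_{J'\setminus\{i\}}g_i^2$, and $g_i^2$ is local. Applying the rearrangement to $J\cup\{i\}$ therefore gives a representative with $k-1$ factors, a contradiction. So the $2^k$ cosets $Hg_J$ are distinct. ∎

*Proof of Theorem 5.* Group the windows into $K$ runs of $K$ consecutive windows. By Lemma 21, the subproducts of run $i$ include a coset $g_iH_i$ with $[\Gamma:H_i]\le2^\Delta$.

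Apply (G5) successively to the factors of the derived series of $\Gamma/\Gamma^\circ$, each time cutting the sequence into consecutive segments. By Lemma 20, a sequence of length $2^{O(b^{10}\log^2n)}\le K$ suffices. We obtain a nonempty subsequence with product $g=g_{i_1}\cdots g_{i_m}\in\Gamma^\circ$.

Varying the last factor shows that all elements of $g(H_{i_m}\cap\Gamma^\circ)$ are subproducts. By Lemma 22, one of them acts trivially on all but at most $b^{22}\Delta$ blocks.

Let $\mathcal E$ be the set of all elements of $G_1$ with this last property. It does not depend on $W_0$. By (G1), an element of $G_1$ has at most $2n(2b)!$ possible restrictions to a given block. Hence
$$|\mathcal E|\le\bigl(1+4n^2(2b)!\bigr)^{b^{22}\Delta}\le2^{n^{0.66}}.$$
The set $\mathcal E$ is closed under powers, so its elements have order at most $|\mathcal E|$.

Choose $\lfloor\sqrt N\rfloor\ge|\mathcal E|^2$ disjoint intervals $W_0$. Each has a subproduct in $\mathcal E$, so some element is obtained from at least $|\mathcal E|$ of them. Multiplying as many of these subproducts as the order of that element expresses $I$ as a subproduct. ∎
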